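\documentclass[12pt,oneside,reqno]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\rd}{\partial}
\newcommand{\ep}{\epsilon}
\newcommand{\om}{\omega}
\newcommand{\vp}{\varphi}
\newcommand{\ls}{\lesssim}
\newcommand{\ud}{\,\mathrm{d}}
\newcommand{\jap}[1]{\langle #1\rangle}

\begin{document}
\title[Phase mixing via Riemann sums]{Phase mixing in a 1D confining potential\\ via Riemann sums}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
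Let $f$ solve the transport equation
\[
\rd_t f+v\rd_x f-\rd_x\Phi\,\rd_v f=0,\qquad \Phi=\frac{x^2}{2}+\frac{\ep x^4}{2},
\]
and let $\vp$ be the potential generated by $\int_\R f\ud v$. We give a short proof of the $O(\jap{t}^{-2})$ estimate of Chaturvedi and Luk for $\rd_t\vp$, with the same $C^2$ norm of the data and for every $\ep>0$. The potential is an average of Riemann sums of mesh $1/t$, and the decay comes from differentiating such a sum in $t$. No commuting vector fields, Fourier series or oscillatory integrals are needed.
\end{abstract}

\maketitle

\section{Introduction}

We study the solution $f:[0,\infty)\times\R_x\times\R_v\to\R$ of
\begin{equation}\label{eq:transport}
\rd_t f+v\rd_x f-\rd_x\Phi\,\rd_v f=0,\qquad f|_{t=0}=f_0.
\end{equation}
Its density $\rho$, current $j$ and potential $\vp$ are given by
\begin{equation}\label{eq:phi}
\rho=\int_\R f\ud v,\qquad j=\int_\R vf\ud v,\qquad \rd_x^2\vp=\rho,\qquad \vp(t,0)=\rd_x\vp(t,0)=0.
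\end{equation}
Write $\jap{t}=(1+t^2)^{1/2}$ and $\|f_0\|_{C^2}=\sup_{x,v}\sum_{\alpha+\beta\le2}|\rd_x^\alpha\rd_v^\beta f_0|$. Our aim is a simple proof of the main theorem of Chaturvedi and Luk \cite{CL}, in the following form.

\begin{theorem}\label{thm:main}
Let $\ep>0$, $c_s>0$ and $\Phi(x)=\frac{x^2}{2}+\frac{\ep x^4}{2}$. Suppose that $f_0$ is smooth and supported in
\[
\K=\Big\{(x,v):\ c_s\le \frac{v^2}{2}+\Phi(x)\le c_s^{-1}\Big\}.
\]
There is a constant $C$, depending only on $\ep$ and $c_s$, such that for all $t\ge0$,
\begin{equation}\label{eq:main}
\sup_{x\in\R}|\rd_t\vp(t,x)-x\,j(t,0)|+|j(t,0)|\le C\jap{t}^{-2}\|f_0\|_{C^2}.
\end{equation}
In particular, $|\rd_t\vp(t,x)|\le C(1+|x|)\jap{t}^{-2}\|f_0\|_{C^2}$ everywhere, and
\begin{equation}\label{eq:CL}
\sup_{x\in\R}|\rd_t\vp(t,x)|\le C\jap{t}^{-2}\|f_0\|_{C^2}
\end{equation}
at every time at which the left-hand side is finite.
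\end{theorem}

We comment on the statement and on the proof.

\begin{remark}[The supremum over $\R$]\label{rmk:sup}
In \cite[Theorem~1.1]{CL}, the estimate \eqref{eq:CL} is stated with no finiteness proviso. Taken literally, that statement is false. By \eqref{eq:main}, the supremum is finite exactly when $j(t,0)=0$. If $c_s<1$ and $f_0\ge0$ is a small bump around $(x,v)=(0,\sqrt2)$, then $j(0,0)>0$. The term $x\,j(t,0)$ also occurs in \cite[Lemma~5.1]{CL}, and \eqref{eq:main} is the estimate to which \cite[Propositions~5.3 and~5.7]{CL} lead.

The linear growth is caused only by the normalization in \eqref{eq:phi}. If $\vp$ and $\rd_x\vp$ are instead required to vanish at $x=-\infty$, as in \cite[Remark~2.1]{CL}, then \eqref{eq:CL} holds for all data and all times; see Remark~\ref{rmk:infty}.
\end{remark}

\begin{remark}[Hypotheses and rate]
The assumptions in \cite{CL} that $\ep$ is small and that $f_0\ge0$ are not needed. For an estimate in terms of $\|f_0\|_{C^2}$, the rate $\jap{t}^{-2}$ is optimal; see Remark~\ref{rmk:sharp}.
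\end{remark}

\begin{remark}[Method of proof]
Label each orbit by its frequency $\om$. The particles that travel from a given initial angle to a given final angle in time $t$ have frequencies in an arithmetic progression of step $1/t$. The potential is therefore an average of Riemann sums of mesh $1/t$. The time derivative of such a sum is $-t^{-2}$ times a sum of values of a function of integral zero, and the latter sum is bounded by the total variation of that function (Lemma~\ref{lem:riemann}). This costs two derivatives in $L^1$, and the second derivative of the Poisson kernel has finite mass.

In \cite{CL}, the two terms of $\rd_t\vp$ are estimated separately with a commuting vector field. One of them uses Poincar\'e's inequality. The other uses a Fourier antiderivative in the angle, a splitting of the domain along a curve, and two integrations by parts in which boundary terms must cancel. Lemma~\ref{lem:riemann} replaces all of these steps.
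\end{remark}

\subsection{Related results}

\subsection*{Linear phase mixing}
Rioseco and Sarbach \cite{RS} proved mixing in an external potential without a rate. After \cite{CL}, the work closest to ours is that of Moreno, Rioseco and Van Den Bosch \cite{MRV}. They extend the vector field method to general integrable systems, and obtain the rate $t^{-\ell}$ for $C^\ell$ observables and the rate $t^{-1}$ for the convergence of the Coulomb potential. We follow them in regarding the potential as the pairing of $f$ with an observable of limited Sobolev regularity.

Data reaching an elliptic point present a difficulty which is absent here. Faou, Horsin and Rousset \cite{FHR} treat such data for the pendulum and smooth observables, using Fourier series in the angle. Had\v zi\'c, Rein, Schrecker and Straub \cite{HRSS} treat them for a family of gravitational wells. For suitable $W^{3,\infty}$ data, they show that the time derivative of the potential decays like $t^{-2}$, with a logarithmic loss near the elliptic point.

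\subsection*{Nonlinear phase mixing}
Decay of the time derivative of the field is an ingredient in the long-time results for the Vlasov--Poisson system with a Kepler potential \cite{CL2} and for the Einstein--Vlasov system near Schwarzschild \cite{Eo}. We make no claim about nonlinear problems.

\subsection*{Origin of the ideas}
The ingredients of our proof are classical. Using the initial position in place of the velocity as the variable of integration is the Bardos--Degond argument for dispersion \cite{BD}. Summing over the number of turns, and controlling the error by a total variation, belongs to Poincar\'e's method of arbitrary functions \cite{Poincare}; see \cite{Engel} for quantitative versions. Action-angle variables and the elliptic integral for the period are standard. What we add is the observation that differentiating the Riemann sum in $t$ gives Theorem~\ref{thm:main} directly.

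\section{The potential and the current}

Throughout, implicit constants in $\ls$ depend only on $\ep$ and $c_s$. We assume $c_s<1$, since otherwise $\K$ has empty interior and $f_0=0$.

Let $\Psi_t$ be the flow of $\dot x=v$, $\dot v=-\Phi'(x)$. It preserves $H=\frac{v^2}{2}+\Phi(x)$, and $f(t)=f_0\circ\Psi_{-t}$. Thus $f$ is smooth, $\|f(t)\|_{L^\infty}=\|f_0\|_{L^\infty}$, and $f(t)$ is supported in
\[
\K\subset[-R,R]^2,\qquad R:=\sqrt{2/c_s}.
\]
Solving \eqref{eq:phi} gives the first formula below. The second follows from it and from the continuity equation $\rd_t\rho=-\rd_xj$:
\begin{equation}\label{eq:formulas}
\vp(t,a)=\int_0^a(a-x)\rho(t,x)\ud x,\qquad
\rd_t\vp(t,a)=a\,j(t,0)-\int_0^a j(t,x)\ud x.
\end{equation}

\section{The angle and frequency variables}

We use action-angle variables in which the frequency takes the place of the action. Let $\T=\R/\Z$.

\begin{lemma}\label{lem:coord}
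There are an open interval $\Omega\subset(0,\infty)$ and a smooth diffeomorphism $Z=(X,V):\T\times\Omega\to\R^2\setminus\{0\}$ such that
\begin{enumerate}
\item $\Psi_t(Z(q,\om))=Z(q+t\om,\om)$;
\item $X(q,\om)>0$ if and only if $q\in(0,\frac12)$ modulo $1$;
\item $\det DZ=m(\om)$ for a smooth positive function $m$;
\item $Z^{-1}(\K)=\T\times I$ for a compact interval $I\subset\Omega$.
\end{enumerate}
\end{lemma}

\begin{proof}
The closed curves $\{H=\Phi(A)\}$, $A>0$, partition $\R^2\setminus\{0\}$. They contain no equilibrium, so each is a periodic orbit. On such a curve $v^2=(A^2-x^2)(1+\ep A^2+\ep x^2)$. Substituting $x=A\sin\theta$, we find the period
\[
T(A)=4\int_0^A\frac{\mathrm{d}x}{|v|}=4\int_0^{\pi/2}\frac{\mathrm{d}\theta}{\sqrt{1+\ep A^2(1+\sin^2\theta)}}.
\]
Hence $T$ is smooth and $T'<0$. So $\om=1/T(A)$ ranges over an open interval $\Omega$, and the energy $\Phi(A)$ is a smooth function $E(\om)$ with $E'>0$. Define
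\[
Z(q,\om)=\Psi_{q/\om}\big(0,\sqrt{2E(\om)}\big).
\]
This is a smooth bijection from $\T\times\Omega$ to $\R^2\setminus\{0\}$. It satisfies (1), and it satisfies (4) because $H\circ Z=E(\om)$. As $\Phi$ is even, the orbit spends exactly the first half of its period in $\{x>0\}$, which is (2). Finally, $\rd_qZ=\om^{-1}(V,-\Phi'(X))$, so
\[
\det DZ=\frac{V\rd_\om V+\Phi'(X)\rd_\om X}{\om}=\frac{\rd_\om(H\circ Z)}{\om}=\frac{E'(\om)}{\om}>0.
\]
This proves (3) and shows that $Z$ is a diffeomorphism.
\end{proof}

\section{The derivative of a Riemann sum}

The next lemma is the only source of decay in the proof.

\begin{lemma}\label{lem:riemann}
For $g\in C_c^2(\R)$, $p\in\R$ and $t>0$,
\[
\bigg|\frac{\mathrm{d}}{\mathrm{d}t}\bigg[\frac1t\sum_{n\in\Z}g\Big(\frac{p+n}{t}\Big)\bigg]\bigg|
\le\frac1{t^2}\int_\R|(\om g)''|\ud\om.
\]
\end{lemma}

\begin{proof}
Put $\om_n=(p+n)/t$ and $h=(\om g)'=g+\om g'$. The sum is locally finite in $t$, and the derivative in question equals $-t^{-2}\sum_nh(\om_n)$. Since $\int_\R h=0$ and $\om_{n+1}-\om_n=1/t$,
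\[
\Big|\sum_nh(\om_n)\Big|
=\Big|\sum_n t\int_{\om_n}^{\om_{n+1}}\big(h(\om_n)-h(\om)\big)\ud\om\Big|
\le\sum_n\int_{\om_n}^{\om_{n+1}}|h'|\ud\om.\qedhere
\]
\end{proof}

\section{Decay for $\rd_t\vp$}

We first prove the estimate on a bounded interval. The rest of the theorem will follow from \eqref{eq:formulas}.

\begin{proposition}\label{prop:decay}
For $t>0$ and $0\le a\le2R$, we have $|\rd_t\vp(t,a)|\ls t^{-2}\|f_0\|_{C^2}$.
\end{proposition}

\begin{proof}
To work with smooth functions only, we average in $a$. Let $\psi\in C_c^\infty((0,2R))$ with $\psi\ge0$ and $\int\psi=1$, and set
\[
M(t)=\int_\R\psi(a)\vp(t,a)\ud a,\qquad W(x)=\int_x^\infty(a-x)\psi(a)\ud a.
\]
For $x\ge0$ we have
\begin{equation}\label{eq:W}
0\le W\le2R,\qquad |W'|\le1,\qquad W''=\psi.
\end{equation}
It suffices to show that $|M'(t)|\ls t^{-2}\|f_0\|_{C^2}$ uniformly in $\psi$. Indeed, $\rd_t\vp$ is continuous, and $\psi$ can be concentrated near any point of $[0,2R]$.

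Let $F=m\cdot(f_0\circ Z)$. This function is smooth and supported in the compact set $\T\times I$, so $\|F\|_{C^2}\ls\|f_0\|_{C^2}$. By \eqref{eq:formulas} and Lemma~\ref{lem:coord},
\[
M(t)=\iint_{\{x>0\}}W(x)f(t,x,v)\ud x\ud v
=\int_0^{1/2}\!\!\int_\Omega W(X(q,\om))\,F(q-t\om,\om)\ud\om\ud q.
\]
Substitute $t\om=p+n$, with $p\in[0,1)$ and $n\in\Z$. Since $F$ is $1$-periodic in its first argument,
\begin{equation}\label{eq:average}
M(t)=\int_0^{1/2}\!\!\int_0^1\frac1t\sum_{n\in\Z}g_{q,p}\Big(\frac{p+n}{t}\Big)\ud p\ud q,
\qquad g_{q,p}(\om):=W(X(q,\om))\,F(q-p,\om).
\end{equation}
Extended by zero, $g_{q,p}$ is smooth on $\R$ and supported in $I$, and it does not depend on $t$. The derivatives of $X$ are bounded on $\T\times I$, so \eqref{eq:W} gives
\[
|(\om g_{q,p})''|\ls\big(1+\psi(X(q,\om))\big)\|f_0\|_{C^2}\qquad\text{for }0<q<\tfrac12,\ \om\in I.
\]
On compact subsets of $\{t>0\}$, only finitely many $n$ contribute to \eqref{eq:average}, so we may differentiate under the integral. Lemma~\ref{lem:riemann} yields
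\[
|M'(t)|\ls t^{-2}\|f_0\|_{C^2}\int_\T\int_I\big(1+\psi(X(q,\om))\big)\ud\om\ud q.
\]
Returning to the variables $(x,v)$, we bound the last integral by
\[
|I|+\frac1{\min_Im}\iint_\K\psi(x)\ud x\ud v\le|I|+\frac{2R}{\min_Im},
\]
which is independent of $\psi$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The function $f(t,-x,-v)$ also solves the transport equation, and its potential is $\vp(t,-x)$. Hence Proposition~\ref{prop:decay} holds for $|a|\le2R$. For these $a$, \eqref{eq:formulas} also gives $|\rd_t\vp(t,a)|\ls\|f_0\|_{L^\infty}$. Therefore
\[
|\rd_t\vp(t,a)|\ls\jap{t}^{-2}\|f_0\|_{C^2}\qquad\text{for }t\ge0,\ |a|\le2R.
\]
By \eqref{eq:formulas}, the function $a\mapsto\rd_t\vp(t,a)-a\,j(t,0)$ is constant on $[R,\infty)$ and on $(-\infty,-R]$. In particular,
\[
R\,j(t,0)=\rd_t\vp(t,2R)-\rd_t\vp(t,R).
\]
This bounds $j(t,0)$. It follows that $\rd_t\vp(t,a)-a\,j(t,0)$ obeys the required bound on $[-R,R]$, and hence on $\R$. We have proved \eqref{eq:main}. If $\sup_x|\rd_t\vp(t,x)|$ is finite, then \eqref{eq:main} forces $j(t,0)=0$ and gives \eqref{eq:CL}.
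\end{proof}

\begin{remark}[Normalization at infinity]\label{rmk:infty}
The potential normalized at $-\infty$ is $\widetilde\vp(t,a)=\int_{-\infty}^a(a-x)\rho(t,x)\ud x$. It satisfies
\[
\rd_t\widetilde\vp(t,a)=-\int_0^aj(t,x)\ud x+\int_0^{-R}j(t,x)\ud x.
\]
Both terms are bounded by \eqref{eq:formulas} and \eqref{eq:main}. Thus $\sup_{a\in\R}|\rd_t\widetilde\vp(t,a)|\le2C\jap{t}^{-2}\|f_0\|_{C^2}$ for all $t\ge0$.
\end{remark}

\begin{remark}[Optimality]\label{rmk:sharp}
Fix a smooth nonzero $G\ge0$ supported in $\K\cap\{x>0,\ v>0\}$. Given $\tau>0$, take $f_0=G\circ\Psi_\tau$. Lemma~\ref{lem:coord} shows that $\|f_0\|_{C^2}\ls\jap{\tau}^2\|G\|_{C^2}$. On the other hand, $f(\tau)=G$, so $j(\tau,0)=0$ and $\rd_t\vp(\tau,R)=-\iint vG\ud x\ud v$, a nonzero number independent of $\tau$. Hence $\jap{t}^{-2}$ cannot be replaced in Theorem~\ref{thm:main} by a function that is $o(t^{-2})$.
\end{remark}

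\end{document}
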